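\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newcommand{\tww}{\mathrm{tww}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{A Sharp Bound for the Twin-width of Large Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahn, Hendrey, Kim, and Oum~\cite{AHKO} proved that every $n$-vertex graph has twin-width at most $n/2+O(\sqrt{n\ln n})$, and asked whether twin-width $n/2$ can be reached.
We show that for all sufficiently large $n$, every $n$-vertex graph has twin-width at most $(n-1)/2$, and that equality holds exactly for conference graphs.
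We also determine, up to a constant factor, how far the twin-width of any large graph lies below $(n-1)/2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{twin-width} $\tww(G)$ of a graph $G$ was defined by Bonnet, Kim, Thomass\'e, and Watrigant~\cite{tww1}.
It is the least $d$ such that the vertices of $G$ can be merged, two parts at a time, into a single part, while each part is at all times complete or anti-complete to all but at most $d$ other parts (see Section~\ref{subsec:twin}).

How large can the twin-width of an $n$-vertex graph be?
Ahn, Hendrey, Kim, and Oum~\cite{AHKO} proved that
\begin{equation}\label{eq:old}
	\tww(G)<\frac12\bigl(n+\sqrt{n\ln n}+\sqrt n+2\ln n\bigr).
\end{equation}
They also showed that conference graphs have twin-width at least $(n-1)/2$, with equality for Paley graphs, and asked whether any $n$-vertex graph has twin-width at least $n/2$.
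Since then, several classes of graphs have been examined.
Ahn, Chakraborti, Hendrey, Kim, and Oum~\cite{ACHKO} proved that the random graph $G(n,1/2)$ has twin-width $n/2-\sqrt{3n\ln n}/2+o(\sqrt{n\ln n})$ asymptotically almost surely.
Heinrich, Ihringer, Ra{\ss}mann, and Volk~\cite{HIRV} extended the result on Paley graphs to self-complementary graphs that are vertex- and edge-transitive.
Biedl, LaGrange, and Spirkl~\cite{BLS} obtained sublinear bounds for graphs of bounded VC-dimension, and Schidler and Szeider~\cite{SS} treated very small graphs by computer.
To our knowledge,~\eqref{eq:old} has remained the best bound for general graphs.

Our first theorem answers the question for all large $n$ and identifies the graphs that attain the bound.

\begin{restatable}{THM}{firstmain}\label{main1}
	There is an integer $n_0$ such that every graph $G$ on $n\geq n_0$ vertices satisfies
	\[
		\tww(G)\leq\frac{n-1}{2},
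	\]
	with equality if and only if $G$ is a conference graph.
\end{restatable}

In particular, there is an absolute constant $C$ such that $\tww(G)\leq n/2+C$ for every $n$ and every $n$-vertex graph $G$.
Theorem~\ref{main1} also gives the twin-width of every large conference graph, with no assumption on its automorphisms.

Let $f(n)$ be the maximum twin-width of an $n$-vertex graph.
By Theorem~\ref{main1}, a formula for $f(n)$ for all large $n$ would tell us which large integers are orders of conference graphs, which is a well-known open problem.
Near every such order, and hence near every large prime power congruent to $1$ modulo $4$, we obtain the exact value.

\begin{restatable}{COR}{exact}\label{cor:exact}
	If $q\geq n_0+2$ is the order of a conference graph, then $f(q)=(q-1)/2$, and $f(n)=\lfloor n/2\rfloor-1$ for each $n\in\{q-2,q-1,q+1,q+2\}$.
\end{restatable}

Our second theorem describes all graphs whose twin-width is close to the bound.
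For distinct vertices $u$ and $v$ of $G$, let
\[
	r_G(u,v):=\abs{(N_G(u)\triangle N_G(v))\setminus\{u,v\}}.
\]
The \emph{symmetric difference} $\sd(G)$, introduced by Alecu, Atminas, and Lozin~\cite{AAL}, is the maximum of $\min_{u\neq v}r_H(u,v)$ over all induced subgraphs $H$ of $G$ with at least two vertices.
It is the lower bound for $\tww(G)$ that comes from looking only at the first contraction in each induced subgraph.
We show that it determines the distance from $\tww(G)$ to $(n-1)/2$ up to a constant factor.

\begin{restatable}{THM}{secondmain}\label{main2}
	There is a constant $c>0$ such that every graph $G$ on $n\geq n_0$ vertices satisfies
	\[
		c\left(\frac{n-1}{2}-\sd(G)\right)\leq\frac{n-1}{2}-\tww(G)\leq\frac{n-1}{2}-\sd(G).
	\]
\end{restatable}

The integer $n_0$ given by our proof is far too large for the smaller graphs to be checked by computer.
We do not know whether $\tww(G)\leq(n-1)/2$ holds for the finitely many remaining values of $n$.

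We use two ideas from earlier work.
Contracting disjoint pairs in a random order is the method behind~\eqref{eq:old}.
For random graphs, the proof in~\cite{ACHKO} begins with a few carefully chosen pairs, which make room for the later contractions, and it ends by forming parts with three or four vertices.
Our main task is to create such room in an arbitrary graph.
Either there are many disjoint pairs whose contraction gives red-degree well below $n/2$, or the graph is quasirandom.
In the second case we find pairs that lower each other's red-degrees.
We then show that a sufficiently large constant amount of room is enough to complete the sequence.

Section~\ref{sec:prelim} contains definitions and basic identities.
Section~\ref{sec:first} finds the first pairs in the quasirandom case, and Section~\ref{sec:extend} completes the contraction sequence.
Theorem~\ref{main1} and Corollary~\ref{cor:exact} are proved in Section~\ref{sec:vertex}, and Theorem~\ref{main2} in Section~\ref{sec:sd}.

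\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a finite simple graph with vertex set $V$, and $n:=\abs V\geq2$.
We write $[t]:=\{1,\ldots,t\}$.
Two disjoint nonempty subsets of $V$ are \emph{complete} to each other if all possible edges between them are present, \emph{anti-complete} if none is, and \emph{homogeneous} if they are complete or anti-complete.
We apply these terms to a vertex $v$ by identifying it with $\{v\}$.
A \emph{pair} is a $2$-element subset of $V$, which need not be an edge, and a \emph{pairing} is a set of pairwise disjoint pairs.
For a pairing $M$, let $U(M)$ be the set of vertices that lie in no pair of $M$.

A \emph{conference graph} is a strongly regular graph with parameters $(n,\frac{n-1}{2},\frac{n-5}{4},\frac{n-1}{4})$.
Its order satisfies $n\equiv1\pmod4$.

\subsection{Twin-width}\label{subsec:twin}

We use the formulation of twin-width by partitions; see~\cite{tww6}.
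The \emph{red-degree} of a part $X$ in a partition $\cP$ of $V$ is the number of other parts that are not homogeneous to $X$.
The \emph{width} of $\cP$ is the largest red-degree of a part.
A \emph{contraction} replaces two parts by their union.
For a real $d$, we call $\cP$ \emph{$d$-contractible} if some sequence of contractions turns $\cP$ into $\{V\}$ so that every partition in the sequence, including $\cP$, has width at most $d$.
Then $\tww(G)$ is the least $d$ for which the partition into singletons is $d$-contractible.
For a pairing $M$, let $\cP(M)$ be the partition consisting of the pairs in $M$ and the singletons in $U(M)$.

A partition with at most $d$ parts is $d$-contractible.
Any two singletons are homogeneous, so the red-degree of a singleton is at most the number of parts that are not singletons.
The first contraction shows that $\tww(G)\geq\min_{u\neq v}r_G(u,v)$.
Since twin-width does not increase when we pass to an induced subgraph~\cite{tww1}, it follows that
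\begin{equation}\label{eq:sd}
	\sd(G)\leq\tww(G).
\end{equation}

\subsection{Inner products and margins}

Let $A$ be the $V\times V$ matrix with zero diagonal in which, for $u\neq v$, the entry $A_{uv}$ is $1$ if $u$ and $v$ are adjacent and $-1$ otherwise.
For $U\subseteq V$ and $u,v\in V$, let
\[
	\ip uv_U:=\sum_{w\in U}A_{uw}A_{vw}\qquad\text{and}\qquad\ip uv:=\ip uv_V.
\]
Then $\ip uu=n-1$, and $r_G(u,v)=(n-2-\ip uv)/2$ for $u\neq v$.
For all $S,U\subseteq V$,
\begin{equation}\label{eq:psd}
	\sum_{x,y\in S}\ip xy_U=\sum_{w\in U}\Bigl(\sum_{x\in S}A_{xw}\Bigr)^2\geq0.
\end{equation}
The following fact is the equality case of the classical averaging argument for $\min_{u\neq v}r_G(u,v)\leq(n-1)/2$; compare~\cite{ER} and~\cite[Section~4]{AHKO}.

\begin{LEM}\label{lem:conference}
	If $G$ is a conference graph, then $\ip uv=-1$, that is, $r_G(u,v)=(n-1)/2$, for all distinct $u,v\in V$.
	Otherwise, there are distinct $u,v\in V$ with $\ip uv\geq0$.
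\end{LEM}
\begin{proof}
	If $G$ is $((n-1)/2)$-regular, then $r_G(u,v)=n-1-2a-2\abs{N_G(u)\cap N_G(v)}$, where $a=1$ if $u$ and $v$ are adjacent and $a=0$ otherwise.
	So such a graph is a conference graph if and only if $r_G(u,v)=(n-1)/2$ for all $u\neq v$.
	This proves the first statement.
	Now suppose that $\ip uv\leq-1$ for all $u\neq v$.
	Then the left side of~\eqref{eq:psd} with $S=U=V$ is at most $0$.
	Hence $\ip uv=-1$ for all $u\neq v$, and every column of $A$ has sum $0$.
	Thus $G$ is $((n-1)/2)$-regular, and so it is a conference graph.
\end{proof}

Let $M$ be a pairing and $p=\{u,v\}$ be a pair such that $p\in M$ or $p\subseteq U(M)$.
The \emph{margin} of $p$ with respect to $M$ is
\[
	m_M(p):=\frac n2-1-\bigl(\text{the red-degree of $p$ in $\cP(M\cup\{p\})$}\bigr).
\]
Let $h_M(p)$ be the number of pairs in $M\setminus\{p\}$ that are homogeneous to $p$.
For a pair $q$ disjoint from $p$, let $g(p,q):=0$ if $q$ is homogeneous to $p$, and $g(p,q):=-\frac12\ip uv_q$ otherwise.
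Note that $g(p,q)\in\{-1,0,1\}$, and that $g(p,q)=1$ if neither vertex of $q$ is homogeneous to $p$.

\begin{LEM}\label{lem:margin}
	For $M$ and $p=\{u,v\}$ as above, the following hold.
	\begin{enumerate}[\rm(i)]
		\item $m_M(p)=\frac12\ip uv_{U(M)}+h_M(p)$.
		\item $m_M(p)=\frac12\ip uv+\sum_{q\in M\setminus\{p\}}g(p,q)$.
		\item If $m_M(p)\geq0$, then every set $Z\subseteq U(M)\setminus p$ has at least $\abs Z-n/2$ vertices homogeneous to $p$.
	\end{enumerate}
\end{LEM}
\begin{proof}
	Since $\ip uv_p=0$, adding $p$ to $M$ changes none of the statements, so we assume that $p\in M$.
	The pair $p$ is not homogeneous to exactly $\frac12(n-2\abs M-\ip uv_{U(M)})$ vertices of $U(M)$ and to exactly $\abs M-1-h_M(p)$ other pairs of $M$.
	Adding these numbers gives~(i).
	If $q$ is homogeneous to $p$, then $\ip uv_q=2$.
	Hence $g(p,q)+\frac12\ip uv_q$ is $1$ if $q$ is homogeneous to $p$ and $0$ otherwise, and so (ii) follows from~(i).
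	For~(iii), every vertex of $Z$ that is not homogeneous to $p$ contributes to the red-degree of $p$, which is less than $n/2$.
\end{proof}

\subsection{Concentration}

\begin{LEM}[Hoeffding~{\cite[Theorems~2 and~4]{Hoeffding}}]\label{lem:hoeffding}
	Let $X$ be the sum of $t\geq1$ random variables with values in an interval of length $b$.
	Suppose that they are independent, or that they are sampled uniformly without replacement from a finite multiset.
	Then $\Pr[X\leq\E[X]-a]\leq\exp(-2a^2/(tb^2))$ for every $a\geq0$.
\end{LEM}

\section{Contracting the first pairs}\label{sec:first}

In this section we treat graphs in which, after a bounded number of vertices are set aside, all inner products of distinct vertices are bounded above by a constant.
Two disjoint pairs $p$ and $q$ \emph{cross} if the edges between them form a perfect matching.
In this case $g(p,q)=g(q,p)=1$, so contracting either pair lowers the red-degree of the other.

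For $W\subseteq V$, we regard a vector in $\mathbb R^W$ as a vector in $\mathbb R^V$ that vanishes outside $W$, and $\norm\cdot$ denotes the Euclidean norm.
The next proof is a counting argument of the kind that is standard for quasirandom graphs~\cite{CGW}.

\begin{LEM}\label{lem:cross}
	Let $k$ and $K$ be positive integers, let $\rho>0$, and let $n$ be sufficiently large in terms of $k$, $K$, and $\rho$.
	Let $W\subseteq V$ be such that $\ip xy\leq K$ for all distinct $x,y\in W$.
	Then every set $H$ of at least $\rho n^2$ ordered pairs of distinct vertices of $W$ has $k$ members whose underlying pairs pairwise cross.
\end{LEM}
\begin{proof}
	By~\eqref{eq:psd}, the sum $\sum_{x,y\in W}\abs{\ip xy}$ is at most twice the sum of the positive terms $\ip xy$, and hence at most $2(K+1)n^2$.
	So for all $\phi,\psi\in[-1,1]^W$ we have $\norm{A\phi}^2=\sum_{x,y\in W}\phi_x\phi_y\ip xy\leq2(K+1)n^2$, and therefore
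	\begin{equation}\label{eq:mixing}
		\abs{\psi^{\mathsf T}A\phi}\leq\sqrt{2(K+1)}\,n^{3/2}.
	\end{equation}
	We proceed by induction on $k$, the case $k=1$ being trivial.
	Consider
	\[
		\Sigma:=\sum_{(u,v)\in H}\ \sum_{(x,y)\in H}(1+A_{ux})(1+A_{vy})(1-A_{uy})(1-A_{vx}),
	\]
	and expand the product into $16$ terms.
	The constant term contributes $\abs H^2$.
	Every other term has one of the four entries of $A$ as a factor.
	Say that it has the factor $A_{ux}$; the other cases are symmetric.
	Once $v$ and $y$ are fixed, each remaining factor depends on at most one of $u$ and $x$, and so does each of the conditions $(u,v)\in H$ and $(x,y)\in H$.
	Thus~\eqref{eq:mixing} bounds the sum over $u$ and $x$.
	Summing over $v$ and $y$, we get $\Sigma=\abs H^2+O(\sqrt K\,n^{7/2})$.

	The quadruples with a repeated vertex contribute $O(n^3)$ to $\Sigma$.
	Every other quadruple contributes $0$ or $16$, and it contributes $16$ only if $\{u,v\}$ and $\{x,y\}$ cross.
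	As $n$ is large, some member of $H$ crosses at least $\abs H/32$ members of $H$.
	We apply the inductive hypothesis to these members, with $\rho/32$ in place of $\rho$.
\end{proof}

To characterize equality in Theorem~\ref{main1}, we need the very first pair to have nonnegative inner product whenever such a pair exists.
The next proposition achieves this even if there is only one such pair.

\begin{PROP}\label{prop:first}
	Let $k\geq2$ be an integer and let $n$ be sufficiently large in terms of $k$.
	Let $W\subseteq V$ be such that $\abs{V\setminus W}\leq2k$ and $\ip xy\leq3k$ for all distinct $x,y\in W$.
	Then there are pairwise crossing pairs $\{u_1,v_1\},\ldots,\{u_k,v_k\}$ with $\ip{u_i}{v_i}\geq-1$ for all $i\in[k]$.
	If $G$ is not a conference graph, then we may also require that $\ip{u_1}{v_1}\geq0$.
\end{PROP}
\begin{proof}
	Let $\eta:=10^{-4}$.
	If at least $\eta n^2/(16k)$ ordered pairs $(x,y)$ of distinct vertices of $W$ satisfy $\ip xy\geq0$, then Lemma~\ref{lem:cross} applied to these pairs completes the proof.
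	So we assume that there are fewer.

	Let $B$ be the $W\times W$ matrix with zero diagonal and $B_{xy}:=\ip xy+1$ for $x\neq y$.
	Its entries are integers not exceeding $4k$, and so by our assumption, its positive entries have sum at most $\eta n^2/4$.
	For every $\phi\in\mathbb R^W$,
	\begin{equation}\label{eq:quadratic}
		\norm{A\phi}^2=n\norm\phi^2-\Bigl(\sum_{x\in W}\phi_x\Bigr)^2+\phi^{\mathsf T}B\phi.
	\end{equation}
	Taking $\phi$ to be the all-one vector $\mathbf 1_W$ gives $\sum_{x,y}B_{xy}\geq\norm{A\mathbf 1_W}^2-2kn$.
	Therefore
	\begin{equation}\label{eq:small}
		\sum_{x,y\in W}\abs{B_{xy}}+\norm{A\mathbf 1_W}^2\leq2\cdot\frac{\eta n^2}{4}+2kn\leq\eta n^2.
	\end{equation}
	In particular, $\abs{\sum_{x\in W}A_{wx}}\leq n/100$ for every $w\in V$.

	By Lemma~\ref{lem:conference}, we can choose distinct $u,v\in V$ such that $\ip uv=-1$ if $G$ is a conference graph, and $\ip uv\geq0$ otherwise.
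	These vertices need not lie in $W$.
	Let $\phi:=(A_{ux})_{x\in W}$.
	By~\eqref{eq:quadratic} and~\eqref{eq:small}, we have $\norm{A\phi}^2\leq(1+\eta)n^2$.
	The $u$-entry of $A\phi$ is $\norm\phi^2\geq n-2k-1$, and its $v$-entry is $\ip uv_W$.
	Hence
	\[
		\ip uv_W^2\leq(1+\eta)n^2-(n-2k-1)^2\leq4\eta n^2,
	\]
	that is, $\abs{\ip uv_W}\leq n/50$.
	Let $X$ be the set of vertices in $W\setminus\{u,v\}$ adjacent to $u$ but not to $v$, and let $Y$ be the set of those adjacent to $v$ but not to $u$.
	Then
	\[
		4\abs X\geq\sum_{x\in W}(1+A_{ux})(1-A_{vx})-4\geq\abs W-\frac n{100}-\frac n{100}-\frac n{50}-4\geq\frac{4n}5.
	\]
	So $\abs X\geq n/5$, and by symmetry $\abs Y\geq n/5$.
	Let $H:=\{(x,y)\in X\times Y:\ip xy=-1\}$.
	By~\eqref{eq:small}, we have $\abs H\geq n^2/25-\eta n^2\geq n^2/50$.
	Every member of $H$ crosses $\{u,v\}$.
	We take $\{u_1,v_1\}:=\{u,v\}$ and obtain the other $k-1$ pairs from Lemma~\ref{lem:cross}.
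\end{proof}

\section{Extending a partial contraction sequence}\label{sec:extend}

We now show that a large constant number of pairs with good margins is enough to reach the end of a contraction sequence.
Let $c_0:=10^{-10}$.

\begin{PROP}\label{prop:extend}
	There is an integer $k_0\geq1/c_0$ such that the following holds for every integer $k$ with $k_0\leq k\leq10^{-6}n$.
	Suppose that
	\begin{enumerate}[\rm(a)]
		\item $W\subseteq V$ satisfies $\abs{V\setminus W}\leq2k$ and $\ip xy\leq10^7k$ for all distinct $x,y\in W$, and
		\item $M_0$ is a pairing with $\abs{M_0}=k$ and $m_{M_0}(p)\geq k/2$ for all $p\in M_0$.
	\end{enumerate}
	Then $\cP(M_0)$ is $(n/2-c_0k)$-contractible.
\end{PROP}

The construction has three phases.
First, we contract a few more pairs, after which almost every vertex is homogeneous to $\Omega(k)$ contracted pairs.
Second, we divide almost all remaining vertices into $6$-sets in which every pair has margin $\Omega(k)$, pair up each $6$-set at random, and contract the resulting pairs in a random order.
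The $6$-sets ensure that the margins drift upwards at a constant rate, and this drift outweighs the random fluctuations.
Third, we merge some pairs into $4$-sets until the number of parts is small.

For the rest of this section, we fix $k\leq10^{-6}n$, $W$, and $M_0$ satisfying (a) and~(b), and we assume that $k$ is larger than a suitable absolute constant $k_0$.
Then $n$ is large as well.
The following lemma provides the $6$-sets, and it is the only place where the upper bound on inner products is used.

\begin{LEM}\label{lem:six}
	Let $\beta\in\{1/4,1/3000\}$ and let $M$ be a pairing with $\abs M\leq2k$.
	Let $S\subseteq W\cap U(M)$ be a set of at least $10^{-5}n$ vertices, each homogeneous to at least $\beta k$ pairs in $M$.
	Then $S$ has a $6$-element subset $Q$ such that $m_M(p)\geq\beta^2k/16$ for every pair $p\subseteq Q$.
\end{LEM}
\begin{proof}
	Call a pair $p\subseteq S$ \emph{good} if $m_M(p)\geq\beta^2k/16$, and let $\rho:=\beta^2/(16\cdot10^7)$.
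	We claim that every $T\subseteq S$ with $t:=\abs T\geq8n/(\beta^2k)$ has a vertex that forms a good pair with at least $\rho t$ other vertices of $T$.

	For $q\in M$, let $a_q$ and $b_q$ be the numbers of vertices of $T$ that are complete and anti-complete to $q$, respectively.
	Then $\beta kt\leq\sum_q(a_q+b_q)\leq2kt$.
	In the next sums, $(x,y)$ ranges over the ordered pairs of distinct vertices of $T$.
	By the Cauchy--Schwarz inequality,
	\[
		\sum_{(x,y)}h_M(\{x,y\})=\sum_{q\in M}(a_q^2+b_q^2-a_q-b_q)\geq\frac{(\beta kt)^2}{4k}-2kt.
	\]
	By~\eqref{eq:psd}, we have $\sum_{(x,y)}\ip xy_{U(M)}\geq-nt$.
	Thus Lemma~\ref{lem:margin}(i) gives
	\[
		\sum_{(x,y)}m_M(\{x,y\})\geq\frac{\beta^2kt^2}{4}-\Bigl(2k+\frac n2\Bigr)t\geq\frac{\beta^2kt^2}{4}-nt\geq\frac{\beta^2kt^2}{8}.
	\]
	The pairs that are not good contribute at most $\beta^2kt^2/16$ to this sum.
	By (a) and Lemma~\ref{lem:margin}(ii), each term is at most $10^7k/2+2k\leq10^7k$.
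	Hence at least $\rho t^2$ ordered pairs are good, and the claim follows.

	Since $k$ is large, $\rho^4\cdot10^{-5}n\geq8n/(\beta^2k)$.
	Let $T_1:=S$.
	For $i=1,\ldots,5$ in turn, the claim gives $x_i\in T_i$ and $T_{i+1}\subseteq T_i\setminus\{x_i\}$ such that $\abs{T_{i+1}}\geq\rho\abs{T_i}$ and $x_i$ forms a good pair with every vertex of $T_{i+1}$.
	We choose any $x_6\in T_6$ and let $Q:=\{x_1,\ldots,x_6\}$.
\end{proof}

A large fraction of the vertices may be homogeneous to no pair of $M_0$, and Lemma~\ref{lem:six} does not apply to those vertices.
The first phase repairs this.

\begin{LEM}\label{lem:phase1}
	There is a pairing $M_1\supseteq M_0$ with $\abs{M_1}\leq2k$ such that
	\begin{enumerate}[\rm(i)]
		\item $m_{M'}(p)\geq k/512$ whenever $M_0\subseteq M'\subseteq M_1$ and $p\in M'$, and
		\item all but at most $10^{-5}n$ vertices of $U(M_1)$ are homogeneous to at least $k/3000$ pairs in $M_1$.
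	\end{enumerate}
\end{LEM}
\begin{proof}
	Let $S'$ be the set of vertices of $U(M_0)$ that are homogeneous to at least $k/4$ pairs in $M_0$.
	By Lemma~\ref{lem:margin}(iii), each pair in $M_0$ is homogeneous to at least $n/2-2k$ vertices of $U(M_0)$.
	Hence $k(n/2-2k)\leq k\abs{S'}+nk/4$, and so $\abs{S'\cap W}\geq n/4-4k\geq n/5$.
	Let $\ell:=\lfloor k/512\rfloor$.
	Applying Lemma~\ref{lem:six} repeatedly with $M=M_0$ and $\beta=1/4$, we find disjoint $6$-sets $Q_1,\ldots,Q_\ell\subseteq S'\cap W$ such that $m_{M_0}(p)\geq k/256$ for every pair $p$ contained in one of them.

	Choose pairs $p_i\subseteq Q_i$ uniformly and independently at random, and let $M_1:=M_0\cup\{p_1,\ldots,p_\ell\}$.
	By Lemma~\ref{lem:margin}(ii), adding a pair to a pairing changes each margin by at most $1$.
	Since $k/256-\ell\geq k/512$, statement~(i) holds for every outcome.

	Let $x$ be a vertex outside $Q_1\cup\cdots\cup Q_\ell$.
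	It is homogeneous to at least $6$ of the $15$ pairs in each $Q_i$.
	By Lemma~\ref{lem:hoeffding}, the probability that $x$ is homogeneous to fewer than $\ell/5$ of the pairs $p_i$ is at most $e^{-2\ell/25}$.
	So for some outcome, all but at most $6\ell+ne^{-2\ell/25}\leq10^{-5}n$ vertices of $U(M_1)$ are homogeneous to at least $\ell/5\geq k/3000$ pairs in $M_1$.
\end{proof}

We fix such a pairing $M_1$ and let $\kappa:=10^{-9}k$.
The next two lemmas choose and order the pairs of the second phase.

\begin{LEM}\label{lem:phase2}
	There is a pairing $M\supseteq M_1$ with $10^{-4}n-6\leq\abs{U(M)}\leq10^{-4}n$ such that $m_{M_1}(p)\geq\kappa$ and $m_M(p)\geq n/50$ for every $p\in M$.
\end{LEM}
\begin{proof}
	Let $S$ be the set of vertices of $W\cap U(M_1)$ that are homogeneous to at least $k/3000$ pairs in $M_1$.
	Then $\abs{U(M_1)\setminus S}\leq10^{-5}n+2k\leq2\cdot10^{-5}n$.
	As long as more than $10^{-4}n$ vertices of $U(M_1)$ are unused, Lemma~\ref{lem:six} with $\beta=1/3000$ applies to $M_1$ and the unused vertices of $S$.
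	Note that $\beta^2k/16\geq\kappa$.
	Thus we obtain disjoint $6$-sets $Q_1,\ldots,Q_N\subseteq S$ such that $m_{M_1}(p)\geq\kappa$ for every pair $p$ contained in one of them, and such that $R:=U(M_1)\setminus\bigcup_iQ_i$ satisfies $10^{-4}n-6\leq\abs R\leq10^{-4}n$.
	In particular, $6N\geq n-4k-10^{-4}n\geq0.9998n$.
	By Lemma~\ref{lem:phase1}(i), we also have $m_{M_1}(p)\geq\kappa$ for every $p\in M_1$.

	Divide each $Q_i$ into three pairs, uniformly and independently at random, and let $M$ consist of these pairs and the pairs in $M_1$.
	Then $U(M)=R$.
	Fix a pair $p$ that belongs to $M_1$ or is contained in some $Q_j$, and let $I:=\{i\in[N]:Q_i\cap p=\emptyset\}$, so that $\abs I\geq N-1$.
	Let $Y_p$ be the number of pairs of $M$ that lie in $\bigcup_{i\in I}Q_i$ and are homogeneous to $p$.
	For $i\in I$, let $a_i$ and $b_i$ be the numbers of vertices of $Q_i$ that are complete and anti-complete to $p$, respectively.
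	Lemma~\ref{lem:margin}(iii) gives $\sum_{i\in I}(a_i+b_i)\geq6\abs I-n/2$.
	Each pair in $Q_i$ belongs to $M$ with probability $1/5$, and $\binom a2\geq a-1$ for every integer $a\geq0$.
	Hence
	\[
		\E[Y_p]=\frac15\sum_{i\in I}\left(\binom{a_i}2+\binom{b_i}2\right)\geq\frac{4\abs I-n/2}{5}\geq0.033n.
	\]
	Since $Y_p$ is a sum of at most $n/6$ independent random variables with values in $[0,3]$, Lemma~\ref{lem:hoeffding} shows that $\Pr[Y_p<0.03n]\leq e^{-\Omega(n)}$.
	There are fewer than $n^2$ choices of $p$, so for some outcome, $Y_p\geq0.03n$ for all of them.
	For this outcome and every $p\in M$, Lemma~\ref{lem:margin}(i) gives $m_M(p)\geq0.03n-\abs R/2\geq n/50$.
\end{proof}

We fix such a pairing $M$.

\begin{LEM}\label{lem:order}
	The pairs in $M\setminus M_1$ have an ordering $q_1,\ldots,q_s$ such that for each $j\in[s]$, the pairing $L_j:=M_1\cup\{q_1,\ldots,q_j\}$ satisfies $m_{L_j}(p)\geq\kappa/2$ for all $p\in L_j$.
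\end{LEM}
\begin{proof}
	Fix $p\in M$ and let $F_p:=M\setminus(M_1\cup\{p\})$.
	For $1\leq t\leq\abs{F_p}$, let $F$ be a uniformly random $t$-element subset of $F_p$.
	By Lemma~\ref{lem:margin}(ii),
	\[
		m_{M_1\cup F}(p)=m_{M_1}(p)+\sum_{q\in F}g(p,q).
	\]
	With $\theta:=t/\abs{F_p}\geq2t/n$, the expectation of this margin is
	\[
		(1-\theta)\,m_{M_1}(p)+\theta\,m_M(p)\geq\kappa+\theta\Bigl(\frac n{50}-\kappa\Bigr)\geq\kappa+\frac t{50},
	\]
	because $\kappa\leq n/100$.
	As $g(p,q)\in[-1,1]$, Lemma~\ref{lem:hoeffding} yields
	\begin{equation}\label{eq:tail}
		\Pr\Bigl[m_{M_1\cup F}(p)<\frac\kappa2\Bigr]\leq\exp\left(-\frac{(\kappa/2+t/50)^2}{2t}\right)\leq\exp\left(-\frac\kappa{100}-\frac t{5000}\right).
	\end{equation}
	For $t=0$, the probability on the left is $0$.

	Now order $M\setminus M_1$ uniformly at random.
	For $p\in M_1$ and $j\in[s]$, the probability that $m_{L_j}(p)<\kappa/2$ is bounded by~\eqref{eq:tail} with $t=j$.
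	For $1\leq i\leq j\leq s$, conditioned on $q_i=p$, the set $\{q_1,\ldots,q_j\}\setminus\{p\}$ is a uniformly random $(j-1)$-element subset of $F_p$.
	So the probability that $m_{L_j}(q_i)<\kappa/2$ is bounded by~\eqref{eq:tail} with $t=j-1$.
	Each value of $t$ arises from at most $2k+t+1$ of these events.
	Thus the probability that at least one of them occurs is at most
	\[
		e^{-\kappa/100}\sum_{t\geq0}(2k+t+1)e^{-t/5000}=O\bigl(ke^{-\kappa/100}\bigr),
	\]
	where the implied constant is absolute.
	This is less than $1$, since $\kappa=10^{-9}k$ and $k$ is large.
\end{proof}

It remains to carry out the third phase.

\begin{LEM}\label{lem:phase3}
	The partition $\cP(M)$ is $\abs M$-contractible.
\end{LEM}
\begin{proof}
	Let $t:=\abs{U(M)}\leq10^{-4}n$.
	By Lemma~\ref{lem:margin}(i), every $p\in M$ satisfies $h_M(p)\geq n/50-t/2\geq n/51$.
	We claim that every $F\subseteq M$ with $\abs F\geq n/4$ contains distinct pairs $p$ and $p'$ such that $p\cup p'$ is homogeneous to at least $n/3000$ pairs in $M\setminus\{p,p'\}$.

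	For $q\in M$, let $a_q$ and $b_q$ be the numbers of pairs in $F\setminus\{q\}$ that are complete and anti-complete to $q$, respectively.
	Then $\sum_q(a_q+b_q)\geq\abs Fn/51$.
	The number of triples $(p,p',q)\in F\times F\times M$ such that $q\notin\{p,p'\}$ and $q$ is homogeneous to $p\cup p'$ is
	\[
		\sum_{q\in M}(a_q^2+b_q^2)\geq\frac{(\abs Fn/51)^2}{2\abs M}\geq\frac{\abs F^2n}{2601}.
	\]
	At most $\abs F\abs M\leq2\abs F^2$ of these triples have $p=p'$.
	Since $n/2601-2\geq n/3000$, the claim follows.

	As $\abs M-2t\geq n/4$, the claim gives $2t$ distinct pairs $p_1,p_1',\ldots,p_t,p_t'$ in $M$ such that each $p_i\cup p_i'$ is homogeneous to at least $n/3000$ pairs in $M$.
	Contract $p_i$ with $p_i'$ for $i=1,\ldots,t$ in turn.
	At every stage there are at most $\abs M+t$ parts, and all but at most $2t$ pairs in $M$ are still parts.
	So every part that is not a singleton has red-degree at most
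	\[
		\abs M+t-\Bigl(\frac n{3000}-2t\Bigr)\leq\abs M.
	\]
	Every singleton has red-degree at most $\abs M$ as well.
	The last partition has $\abs M$ parts, and so it is $\abs M$-contractible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
	Starting from $\cP(M_0)$, contract the pairs in $M_1\setminus M_0$ in any order, and then the pairs in $M\setminus M_1$ in the order given by Lemma~\ref{lem:order}.
	By Lemmas~\ref{lem:phase1} and~\ref{lem:order}, every contracted pair has margin at least $\kappa/2\geq c_0k$ at every stage, and hence red-degree at most $n/2-c_0k$.
	Every singleton has red-degree at most $\abs M$, and
	\[
		\abs M=\frac{n-\abs{U(M)}}2\leq\frac n2-\frac{10^{-4}n-6}2\leq\frac n2-k.
	\]
	Lemma~\ref{lem:phase3} completes the sequence.
\end{proof}

\section{Twin-width versus the number of vertices}\label{sec:vertex}

To apply Proposition~\ref{prop:extend}, we need a value of $k$ for which (a) and~(b) hold together.
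Let $k(G)$ be the largest integer $k$ with $0\leq k\leq10^{-6}n$ such that $G$ has $k$ disjoint pairs $\{u,v\}$, each satisfying $\ip uv\geq3k$.

\begin{LEM}\label{lem:scale}
	Let $k:=k(G)$.
	If $k+1\leq10^{-6}n$, then there is a set $W\subseteq V$ such that $\abs{V\setminus W}\leq2k$ and $\ip xy<3(k+1)$ for all distinct $x,y\in W$.
\end{LEM}
\begin{proof}
	Let $L$ be a maximal pairing consisting of pairs $\{u,v\}$ with $\ip uv\geq3(k+1)$.
	Then $\abs L\leq k$ by the definition of $k(G)$, and we take $W:=U(L)$.
\end{proof}

From now on, $k_0$ is the constant of Proposition~\ref{prop:extend}.

\begin{LEM}\label{lem:large}
	If $k(G)\geq k_0$, then $\tww(G)\leq n/2-c_0k(G)$.
\end{LEM}
\begin{proof}
	Let $k:=k(G)$.
	If $k+1\leq10^{-6}n$, then Lemma~\ref{lem:scale} gives a set $W$ satisfying condition~(a) of Proposition~\ref{prop:extend}.
	Otherwise $n\leq10^7k$, and $W:=V$ satisfies~(a).
	Let $M_0$ consist of $k$ disjoint pairs $\{u,v\}$ with $\ip uv\geq3k$.
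	By Lemma~\ref{lem:margin}(ii), we have $m_{M'}(p)\geq3k/2-(k-1)\geq k/2$ whenever $p\in M'\subseteq M_0$.
	So (b) holds, and contracting the pairs in $M_0$ in any order gives partitions of width at most $\max\{k,n/2-k/2\}\leq n/2-c_0k$.
	Now Proposition~\ref{prop:extend} completes the sequence.
\end{proof}

We are ready to prove the first theorem.

\firstmain*

\begin{proof}
	Let $n_0\geq10^6k_0$ be large enough for Proposition~\ref{prop:first} with $k=k_0$.
	Let $d:=(n-1)/2$ if $G$ is a conference graph, and $d:=n/2-1$ otherwise.
	A conference graph has twin-width at least $(n-1)/2$ by Lemma~\ref{lem:conference} and~\eqref{eq:sd}, so it is enough to prove that $\tww(G)\leq d$.
	Since $c_0k_0\geq1$, this follows from Lemma~\ref{lem:large} if $k(G)\geq k_0$.

	Suppose that $k(G)<k_0$.
	By Lemma~\ref{lem:scale}, there is a set $W$ with $\abs{V\setminus W}\leq2k_0$ and $\ip xy\leq3k_0$ for all distinct $x,y\in W$.
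	Let $p_i=\{u_i,v_i\}$ for $i\in[k_0]$ be the pairs given by Proposition~\ref{prop:first}, and contract them in this order.
	They pairwise cross, so Lemma~\ref{lem:margin}(ii) gives
	\begin{equation}\label{eq:crossmargin}
		m_{\{p_1,\ldots,p_j\}}(p_i)=\tfrac12\ip{u_i}{v_i}+j-1\qquad\text{for }1\leq i\leq j\leq k_0.
	\end{equation}
	For $j\geq2$, this margin is positive.
	For $j=1$, it is at least $-1/2$, and it is nonnegative unless $G$ is a conference graph.
	The singletons have red-degree at most $k_0\leq d$.
	Hence all partitions so far have width at most $d$.

	Let $M_0:=\{p_1,\ldots,p_{k_0}\}$.
	By~\eqref{eq:crossmargin}, we have $m_{M_0}(p)\geq k_0-3/2\geq k_0/2$ for every $p\in M_0$.
	Thus Proposition~\ref{prop:extend} applies with $k=k_0$, and $\cP(M_0)$ is $(n/2-c_0k_0)$-contractible.
	Since $n/2-c_0k_0\leq n/2-1\leq d$, we conclude that $\tww(G)\leq d$.
\end{proof}

\exact*

\begin{proof}
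	The value of $f(q)$ is given by Theorem~\ref{main1}.
	Since $q\equiv1\pmod4$, none of the other four integers $n$ is the order of a conference graph, and so $f(n)\leq\lfloor n/2\rfloor-1$ by Theorem~\ref{main1}.
	Let $H$ be a conference graph of order $q$.
	For $n\in\{q+1,q+2\}$, adding isolated vertices to $H$ gives an $n$-vertex graph of twin-width at least $(q-1)/2=\lfloor n/2\rfloor-1$.
	For $n\in\{q-2,q-1\}$, let $G$ be an $n$-vertex induced subgraph of $H$.
	Then $r_G(u,v)\geq(q-1)/2-(q-n)=\lfloor n/2\rfloor-1$ for all distinct vertices $u$ and $v$ of $G$, and so $\tww(G)\geq\lfloor n/2\rfloor-1$.
\end{proof}

\section{Twin-width versus the symmetric difference}\label{sec:sd}

Lemma~\ref{lem:large} turns a large value of $k(G)$ into an upper bound for $\tww(G)$, while Lemma~\ref{lem:scale} turns a small value into a lower bound for $\sd(G)$.
Together they give the second theorem.

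\secondmain*

\begin{proof}
	The second inequality is~\eqref{eq:sd}.
	For the first, let $k:=k(G)$,
	\[
		D:=\frac{n-1}2-\sd(G),\qquad\text{and}\qquad D':=\frac{n-1}2-\tww(G).
	\]
	We claim that $D\leq10^6(k+1)$.
	This is clear if $k+1>10^{-6}n$.
	Otherwise, let $W$ be the set given by Lemma~\ref{lem:scale}.
	For all distinct $x,y\in W$,
	\[
		r_{G[W]}(x,y)\geq r_G(x,y)-2k\geq\frac{n-2-3(k+1)}2-2k.
	\]
	Hence $D\leq7k/2+2$, which proves the claim.

	If $G$ is a conference graph, then $D=D'=0$ by Lemma~\ref{lem:conference}, Theorem~\ref{main1}, and~\eqref{eq:sd}.
	So we assume that it is not, and then $D'\geq1/2$ by Theorem~\ref{main1}.
	If $k<k_0$, then $D\leq10^6k_0\leq2\cdot10^6k_0D'$.
	If $k\geq k_0$, then $c_0k\geq1$, and Lemma~\ref{lem:large} gives
	\[
		D'\geq c_0k-\frac12\geq\frac{c_0k}2\geq\frac{c_0(k+1)}4\geq\frac{c_0D}{4\cdot10^6}.
	\]
	Since $c_0\geq1/k_0$, the theorem holds with $c:=1/(4\cdot10^6k_0)$.
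\end{proof}

\begin{thebibliography}{99}

\bibitem{ACHKO}
Jungho Ahn, Debsoumya Chakraborti, Kevin Hendrey, Donggyu Kim, and Sang-il Oum, \emph{Twin-width of random graphs}, arXiv:2212.07880, 2022.

\bibitem{AHKO}
Jungho Ahn, Kevin Hendrey, Donggyu Kim, and Sang-il Oum, \emph{Bounds for the twin-width of graphs}, SIAM J. Discrete Math. \textbf{36} (2022), doi:10.1137/21M1452834, arXiv:2110.03957.

\bibitem{AAL}
Bogdan Alecu, Aistis Atminas, and Vadim Lozin, \emph{Graph functionality}, arXiv:1807.01749, 2018.

\bibitem{BLS}
Therese Biedl, Taite LaGrange, and Sophie Spirkl, \emph{The twin-width of graphs of bounded VC-dimension}, arXiv:2606.21640, 2026.

\bibitem{tww6}
\'Edouard Bonnet, Eun Jung Kim, Amadeus Reinald, and St\'ephan Thomass\'e, \emph{Twin-width VI: the lens of contraction sequences}, Proceedings of the 2022 ACM-SIAM Symposium on Discrete Algorithms (SODA), 2022, pp.~1036--1056.

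\bibitem{tww1}
\'Edouard Bonnet, Eun Jung Kim, St\'ephan Thomass\'e, and R\'emi Watrigant, \emph{Twin-width I: Tractable FO model checking}, J. ACM \textbf{69} (2022), no.~1, Art.~3.

\bibitem{CGW}
Fan R.~K. Chung, Ronald L. Graham, and Richard M. Wilson, \emph{Quasi-random graphs}, Combinatorica \textbf{9} (1989), 345--362.

\bibitem{ER}
Paul Erd\H{o}s and Alfr\'ed R\'enyi, \emph{Asymmetric graphs}, Acta Math. Acad. Sci. Hungar. \textbf{14} (1963), 295--315.

\bibitem{HIRV}
Irene Heinrich, Ferdinand Ihringer, Simon Ra{\ss}mann, and Lena Volk, \emph{On the twin-width of near-regular graphs}, arXiv:2504.02342, 2025.

\bibitem{Hoeffding}
Wassily Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{SS}
Andr\'e Schidler and Stefan Szeider, \emph{A SAT approach to twin-width}, Proceedings of the Symposium on Algorithm Engineering and Experiments (ALENEX), 2022, pp.~67--77.

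\end{thebibliography}
\end{document}
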